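# Exact simulation of max-id processes: a proof by deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brück's algorithm simulates a continuous max-infinitely divisible (max-id) process exactly at finitely many sites. The known proofs of this theorem, and of its max-stable predecessor, rest on a spatial Markov property of Poisson processes. We give a short proof that avoids it. To find the probability that the output is at most $x$, we delete all functions that exceed $x$ and run the algorithm again. The second run cuts the deleted region into disjoint cells, and the probability is the product of their void probabilities. Ties, atoms at zero and noncompact index sets are all covered. We also give a short derivation of Brück's formulas for the expected cost.

## 1. The theorem

Let $T$ be a locally compact metric space, and let $E$ be the space of continuous functions $f:T\to[0,\infty)$ other than $0$. Let $X$ be a continuous max-id process with vertex $0$ and exponent measure $\mu$. This means that $X$ is distributed as the pointwise maximum of a Poisson process on $E$ with intensity $\mu$, and that $\mu\{\sup_K f>\varepsilon\}<\infty$ for all compact $K$ and all $\varepsilon>0$; see [3, 5]. Points are counted with multiplicity, and $\max\emptyset=0$.

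Fix sites $t_1,\dots,t_d$. For any function $f$ on $T$, write $f_i=f(t_i)$ and $f_{\mathbf t}=(f_1,\dots,f_d)$. For $x\in[0,\infty)^d$ put
$$B_x=\{f: f_i>x_i\text{ for some }i\}.$$
The hypotheses give
$$\mathbb P(X_{\mathbf t}\le x)=e^{-\mu(B_x)},\qquad \mu\{f_i\ge\varepsilon\}<\infty\quad(\varepsilon>0).\tag{1}$$

Let
$$J=\{j:\mathbb P(X_j=0)>0\}=\{j:\mu\{f_j>0\}<\infty\},\qquad I=\{1,\dots,d\}\setminus J.$$
Let $\nu$ be the restriction of $\mu$ to $E'=\{f\in E: f_j=0\text{ for all }j\in J\}$, and let $\mu^0$ be its restriction to $E\setminus E'$. Then $\mu^0$ is finite, so
$$\nu\{f_i\ge\varepsilon\}<\infty,\qquad \nu\{f_i>0\}=\infty\qquad(i\in I,\ \varepsilon>0).\tag{2}$$

**Algorithm** (Brück [1, Algorithm 1]). Every sample uses fresh randomness.

1. Sample a Poisson process with the finite intensity $\mu^0$, and let $V$ be its pointwise maximum.
2. *The loop.* Set $g=0$. For each $i\in I$, in increasing order, perform the following *step $i$*. In this step, call $f_i$ the *height* of $f$, and call $f$ *admissible* if $f_k<g_k$ for all $k\in I$ with $k<i$.
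   - (a) If $g_i>0$, sample a Poisson process with intensity $\nu$ on $\{f_i\ge g_i\}$.
   - (b) If $g_i=0$, fix $c>0$. Sample Poisson processes with intensity $\nu$ on the bands $\{f_i\ge c\}$, $\{c/2\le f_i<c\}$, $\{c/4\le f_i<c/2\},\dots$ until a band contains an admissible point.
   - (c) *Keep* the highest admissible points sampled, if there are any, including all ties. Replace $g$ by the pointwise maximum of $g$ and these points.
3. Let $Z$ be the final value of $g$. Return $\hat X=\max(V,Z)$.

In [1], $J$ and $\nu$ are called $J_0$ and $\tilde\mu$, and the process in part 1 is sampled in $|J|$ disjoint pieces.

**Theorem 1** (Brück [1, Theorem 2]). *Almost surely the algorithm stops after finitely many operations, and $\hat X_{\mathbf t}$ has the same law as $X_{\mathbf t}$.*

## 2. Earlier proofs and what is new

The method is due to Dombry, Engelke and Oesting [2], who treated max-stable processes. Zhong, Huser and Opitz [11] extended it to max-id processes with continuous margins on compact domains. Independently, Brück [1] obtained the general statement above.

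All three proofs follow the same route. They split a reference Poisson process into its *extremal* functions, which attain the maximum at one of the sites treated so far, and the remaining functions. They invoke a result of Dombry and Eyi-Minko ([3, Lemma 3.2]; see also [4]): given the extremal functions, the remaining ones form a Poisson process on the random region below the maximum. They then match conditional laws site by site. The main work lies in the invoked result, which is proved with the multivariate Slivnyak–Mecke formula.

That result is an instance of the spatial Markov property for stopping sets [7, 9, 12]. The simplest proofs of this property known to me are the recent ones of Last and Molchanov [8, Theorem 2.2] and Khezeli [6, Theorem 1.4]. Both apply the multivariate Mecke formula of every order. They then identify the conditional law of a point process, through its Laplace functional or its factorial moment measures. To reach Theorem 1 from there, one must still check the stopping set property, match the conditional laws and prove termination.

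**What is new** is a proof of Theorem 1, under the same hypotheses, that computes the distribution function of the output directly. It uses no spatial Markov property, Mecke formula, uniqueness theorem for point processes or reference process. It needs only the two defining properties of a Poisson process with intensity $\lambda$ (see [10, Chapter 3 and Theorem 5.2]):

- **(P1)** Its restrictions to *fixed* disjoint sets are independent Poisson processes.
- **(P2)** The number of points in a *fixed* set $A$ is Poisson with mean $\lambda(A)$. In particular, it is zero with probability $e^{-\lambda(A)}$, and it is almost surely finite or infinite according as $\lambda(A)$ is.

Two of the devices below are familiar. Drawing all randomness in advance is the principle of deferred decisions. The deletion lemma is a deterministic statement of the kind that defines stopping sets; compare "insertion tolerance" in [8]. The step that I believe to be new is to delete the set $B_x$. For this set the random exponent in formula (3) below is constant, so nothing about the law of the second run has to be known.

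## 3. Proof of Theorem 1

In the analysis of the loop, the indices $i,k$ range over $I$, and sets of functions are taken inside $E'$, which carries $\nu$.

### Termination

Let $\Pi_i$, $i\in I$, be independent Poisson processes, where $\Pi_i$ has intensity $\nu$ restricted to $\{f_i>0\}$. This intensity is $\sigma$-finite by (2). Let step $i$ read its samples from $\Pi_i$. This realises the loop, by (P1) and because the state $g$ before step $i$ is independent of $\Pi_i$. All quantities below arise from countably many comparisons and maxima, so they are measurable.

By (2) and (P2), almost surely:

> $(*)$ Each $\Pi_i$ is infinite, but has only finitely many points in each set $\{f_k\ge\varepsilon\}$ with $\varepsilon>0$.

The loop terminates on every input satisfying $(*)$. Indeed, suppose that the steps before $i$ have ended with $g_k>0$ for all $k<i$. Then only finitely many points of $\Pi_i$ are inadmissible. So some point is admissible, and it lies in one of the bands. In both cases (a) and (b), step $i$ therefore ends after reading finitely many points, with $g_i>0$.

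Later steps keep only functions with $f_i<g_i$, so after step $i$ the value $g_i$ is final and equals $Z_i$. Thus (a) and (b) implement the same rule:

> **(R)** $Z_i$ is the maximum of the old value $g_i$ and the heights of all admissible points of $\Pi_i$. The points kept are the admissible points of height $Z_i$.

### Deletion

Fix a measurable set $B$ with $\nu(B)<\infty$. Delete from every $\Pi_i$ its points in $B$, and run the loop a second time. Only finitely many points are deleted, so $(*)$ still holds. Call the result $Y$; then $Y_i>0$ for all $i\in I$. Define the cells
$$C_i=\{f: f_k<Y_k\text{ for all }k<i,\ \ f_i\ge Y_i\}.$$
They sort functions by the first site at which they reach $Y$. Hence they partition
$$U(Y)=\{f: f_i\ge Y_i\text{ for some }i\in I\}.$$

**Lemma.** *The original run keeps no point of $B$ if and only if $\Pi_i(B\cap C_i)=0$ for every $i$.*

*Proof.* Suppose that the two runs have kept the same points before step $i$, as is the case at the first step. They then enter step $i$ with the same $g$ and the same admissibility test, namely $f_k<Y_k$ for all $k<i$. The only extra candidates in the original run are the admissible points of $\Pi_i$ in $B$. Apply (R).

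- If $\Pi_i(B\cap C_i)=0$, all extra candidates have height less than $Y_i$. The two runs again keep the same points, none of which is in $B$.
- Otherwise, the highest extra candidate has height at least $Y_i$. It is then at least as high as $g_i$ and as every admissible point outside $B$, so the original run keeps it.

The claim follows by induction on $i$. ∎

The result $Y$ depends only on the points outside the fixed set $B$. By (P1), the restrictions of the $\Pi_i$ to $B$ are independent of those points and of each other. Condition on the points outside $B$, which fixes the cells $C_i\subset\{f_i>0\}$. The lemma and (P2) give
$$\mathbb P(\text{the loop keeps no point of }B)=\mathbb E\prod_{i\in I}e^{-\nu(B\cap C_i)}=\mathbb E\,e^{-\nu(B\cap U(Y))}.\tag{3}$$

### The distribution function

Let $x\in(0,\infty)^d$ and take $B=B_x$, which has finite measure by (1). Since $Z$ is the maximum of the kept points, the left side of (3) is $\mathbb P(Z_{\mathbf t}\le x)$.

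The second run sees only functions with $f_{\mathbf t}\le x$, so $Y_{\mathbf t}\le x$. Every $f\in B_x\cap E'$ therefore satisfies $f_i>x_i\ge Y_i$ for some $i\in I$, and so lies in $U(Y)$. Thus (3) becomes
$$\mathbb P(Z_{\mathbf t}\le x)=e^{-\nu(B_x)}.\tag{4}$$
Since $V$ is independent of $Z$,
$$\mathbb P(\hat X_{\mathbf t}\le x)=e^{-\mu^0(B_x)}\,e^{-\nu(B_x)}=e^{-\mu(B_x)}=\mathbb P(X_{\mathbf t}\le x).$$
By right-continuity, the two distribution functions agree on all of $[0,\infty)^d$. This proves Theorem 1. ∎

## 4. Two complements

Neither complement is needed for Theorem 1. They recover the other properties of the algorithm that [1] derives from the spatial Markov property. Let $N$ be a Poisson process with intensity $\nu$, and let $\tilde X$ be its pointwise maximum.

### The expected cost

As in [1, Section 3.1], assume that the points of $\Pi_i$ can be generated in nonincreasing order of height. Step $i$ can then stop at the first point that is strictly lower than either the old value $g_i$ or an admissible point already seen. By (R), it generates
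$$M_i=\Pi_i\{f_i\ge Z_i\}$$
points, followed by one closing point, of which only the height is needed.

We use the counting conventions of [1]. The closing point is counted in the general formula. It is not counted in the formula for continuous margins, as is also the case in [2].

**Theorem 2** (Brück [1, Theorem 3]; the max-stable case is in [2]). *The expected number of simulated functions is*
$$\mu^0(E)+|I|+\sum_{i\in I}\mathbb E\,\nu\{f: f_i\ge\tilde X_i\}.$$
*If each $\tilde X_i$, $i\in I$, has a continuous distribution and closing points are not counted, it is $\mu^0(E)+|I|$.*

The proof in [1] counts kept and rejected functions separately and telescopes over the sites. We count them together, using the one-point Mecke equation [10, Theorem 4.1]. It states that a Poisson process $\Pi$ with $\sigma$-finite intensity $\lambda$ satisfies
$$\mathbb E\sum_{f\in\Pi}h(f,\Pi)=\int\mathbb E\,h(f,\Pi+\delta_f)\,\lambda(df)$$
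for every measurable $h\ge0$. This is the standard argument for Efron-type identities; compare [3, Section 3.2] and [8].

*Proof.* Part 1 of the algorithm samples $\mu^0(E)$ functions on average, so it remains to compute $\mathbb E M_i$.

By (R), adding a point $f$ to $\Pi_i$ either leaves $Z_i$ unchanged or raises it to $f_i$. In neither case does it change whether $f_i\ge Z_i$. Apply the Mecke equation to $\Pi_i$, conditionally on the earlier steps. With Fubini's theorem and (4), this gives
$$\mathbb E M_i=\int\mathbb P(f_i\ge Z_i)\,\nu(df)=\mathbb E\,\nu\{f:f_i\ge\tilde X_i\}.$$

Suppose that the distribution function $F(z)=e^{-\nu\{f_i>z\}}$ of $\tilde X_i$ is continuous. Then $\nu\{f_i\ge z\}=-\log F(z)$ for $z>0$, and $F(\tilde X_i)$ is uniform on $(0,1)$. Hence $\mathbb E M_i=\int_0^1(-\log u)\,du=1$. ∎

### The path away from the sites

Let $N^+$ consist of the points $f$ of $N$ with $f_i=\tilde X_i$ for some $i\in I$. The earlier proofs also identify the whole path $Z$ as the maximum of these extremal functions. This too follows from (3).

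**Proposition 3.** *The processes $Z$ and $\max_{f\in N^+}f$ have the same finite-dimensional distributions on $T$.*

*Proof.* Let $\nu(B)<\infty$, and let $W$ be the maximum of the points of $N$ outside $B$. A point of $B$ attains the maximum at $t_i$ exactly when some point of $N$ in $B$ has $f_i\ge W_i$. So $N^+(B)=0$ if and only if $N(B\cap U(W))=0$. By (P1) and (P2),
$$\mathbb P(N^+(B)=0)=\mathbb E\,e^{-\nu(B\cap U(W))}.$$

The restriction of $\nu$ to the complement of $B$ still satisfies (2). Applying (4) to this measure shows that $Y_{\mathbf t}$ and $W_{\mathbf t}$ have the same law. By (3), the loop therefore keeps no point of $B$ with probability $\mathbb P(N^+(B)=0)$.

Now take $B=\{f: f(s_l)>z_l\text{ for some }l\}$, for arbitrary $s_1,\dots,s_m\in T$ and $z_1,\dots,z_m>0$. The two probabilities are then the joint distribution functions of the two processes at these sites. ∎
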